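\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\whZ}{\widehat{\mathfrak{Z}}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

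\title[Transcendental singular moduli]{Transcendental singular moduli and central derivatives of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F37, 11J85, 11J89, 11G40, 11G15}

\begin{abstract}
Modular functions with algebraic coefficients take algebraic values at CM points. We prove converse theorems for two closely related classes of functions. A weight 0 mock modular form is transcendental at all but finitely many classes of CM points, and so is a twisted Borcherds product whose Heegner divisor has infinite order. For the products $\Psi_d$ attached to the quadratic twists of an elliptic curve $E/\Q$ we obtain more. If the image of a CM point $z$ on $E$ is independent of its complex conjugate, then $\Psi_d(z)$ is algebraic exactly when $L'(E_d,1)=0$. If $r$ central derivatives are nonzero, then the values of the corresponding products on any infinite set of inequivalent CM points generate a field of transcendence degree at least $2r$.
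\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

\emph{Singular moduli}, the values of modular functions at CM points, are algebraic numbers with a rich arithmetic (for example, see \cite{GZ}). Harmonic Maass forms provide two enlargements of the class of modular functions, namely weight 0 mock modular forms and the generalized Borcherds products of Bruinier and Ono \cite{BO}. The transcendence of Fourier coefficients in this theory is known to be tied to central derivatives of $L$-functions. Here we consider the transcendence of singular moduli.

Let $z\in\h$, and put $e(z):=e^{2\pi iz}$ and $q:=e(z)$. We say that $z$ is an \emph{algebraic point} if $j(z)\in\Qb$. Every CM point is algebraic. A \emph{harmonic Maass form of weight 0} on a congruence subgroup $\Gamma$ is a $\Gamma$-invariant harmonic function on $\h$ which, at each cusp, differs from a polynomial in the inverse of the local parameter by an exponentially small term \cite{BF}. Such a form splits as $f=f^++f^-$, where $f^+$ is holomorphic and $\overline{f^-}$ is the Eichler integral of a weight 2 cusp form, the \emph{shadow} of $f$. When $f^-\neq0$, one calls $f^+$ a \emph{mock modular form}.

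Elliptic curves give the basic examples. Let $E/\Q$ be a strong Weil curve of conductor $N$, with newform $F_E=\sum a_E(n)q^n$ and modular parameterization $\phi_E:X_0(N)\to\C/\Lambda_E\cong E$. The map $\phi_E$ is induced by
$$
\calE_E(z):=\sum_{n=1}^\infty\frac{a_E(n)}{n}q^n .
$$
Following Guerzhoy, Alfes, Griffin, Ono and Rolen \cite{AGOR} studied the \emph{Weierstrass mock modular form}
\begin{equation}\label{WMMF}
\whZ_E^+(z):=\zeta(\Lambda_E;\calE_E(z))-S(\Lambda_E)\calE_E(z).
\end{equation}
Here $\zeta$ is the Weierstrass zeta-function and $S(\Lambda_E)$ is the regularized Eisenstein number of weight 2. This function may have poles in $\h$.

Our first result makes no assumption on Fourier coefficients.

\begin{theorem}\label{thm1}
Let $f^+$ be a weight 0 mock modular form on a congruence subgroup $\Gamma$, or let $f^+=\whZ_E^+$ and $\Gamma=\Gamma_0(N)$. Let $\calV\subset\C$ be a finite dimensional $\Qb$-vector space.

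\smallskip\noindent
(1) The CM points $z$ with $f^+(z)\in\calV$ lie in finitely many $\Gamma$-orbits. In particular, the singular moduli of $f^+$ are transcendental outside finitely many orbits.

\smallskip\noindent
(2) If the shadow is not the pullback of a differential on an elliptic curve, then the same holds with all algebraic points in place of CM points.
\end{theorem}

We now turn to $L$-functions. Bruinier and Ono attached to $E$ a vector-valued harmonic Maass form $f_E$ of weight $1/2$, whose shadow corresponds to $F_E$ under the Shimura correspondence. In \cite{AGOR} such forms are obtained as theta lifts of the completion of (\ref{WMMF}). We normalize $f_E$ to have real coefficients $c_E^+(n,h)$ and integral principal part (see Section~\ref{sec:borcherds}).

Let $\epsilon(E)$ be the root number of $E$. We call a fundamental discriminant $d\neq1$ \emph{admissible} if it is prime to $N$, is a square modulo $4N$, and satisfies $\epsilon(E)d<0$. The twist $E_d$ then has root number $-1$. For each admissible $d$ we fix $\varrho$ with $\varrho^2\equiv d\pmod{4N}$, and we form the \emph{twisted Borcherds product}
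\begin{equation}\label{product}
\Psi_d(z):=\prod_{n=1}^\infty\ \prod_{b\ (d)}\Big(1-e\Big(nz+\frac bd\Big)\Big)^{\left(\frac db\right)c_E^+(|d|n^2/4N,\,\varrho n)}.
\end{equation}
It continues to a meromorphic function on $\h$ which transforms under $\Gamma_0(N)$ with a unitary character. If $z$ is a zero or a pole, then $\Psi_d(z)$ will denote the leading coefficient of the Puiseux expansion of $\Psi_d$ in $j-j(z)$. This is well defined up to a root of unity.

By \cite{BO}, the exponents in (\ref{product}) are rational if and only if $L'(E_d,1)=0$. In that case a power of $\Psi_d$ is a modular function over $\Qb$, and so its singular moduli are algebraic. Transcendental exponents do not in themselves force transcendental values. The next theorem supplies this converse.

\begin{theorem}\label{thm2}
Let $d$ be admissible and let $z$ be an algebraic point. Consider the equivalence
\begin{equation}\label{criterion}
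L'(E_d,1)=0\ \iff\ \Psi_d(z)\in\Qb .
\end{equation}

\noindent
(1) If $\phi_E(z)$ and its complex conjugate are linearly independent over $\Z$, then (\ref{criterion}) holds for every $d$.

\smallskip\noindent
(2) If $\phi_E(z)$ has infinite order, then (\ref{criterion}) holds for all $d$ with at most one exception.

\smallskip\noindent
(3) For each $d$, (\ref{criterion}) holds at all CM points outside finitely many $\Gamma_0(N)$-orbits.
\end{theorem}

\begin{remark}
The hypothesis in (1) says that both points $\phi_E(z)\pm\overline{\phi_E(z)}$ have infinite order. Suppose that $E$ does not have CM, and fix an imaginary quadratic field $K$. By Serre's open image theorem, $E(K^{\mathrm{ab}})$ has finite torsion. Hence a point $z\in K\cap\h$ satisfies the hypothesis unless the real or imaginary part of $\calE_E(z)$ lies in a fixed discrete set.
\end{remark}

Theorem~\ref{thm2} is the first case of a result on algebraic independence.

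\begin{theorem}\label{thm3}
Let $d_1,\dots,d_r$ be distinct admissible discriminants with $L'(E_{d_j},1)\neq0$.

\smallskip\noindent
(1) If $z_1,\dots,z_\ell$ are algebraic points whose images on $E$ are linearly independent over $\Z$, then
$$
\trdeg\,\Q\big(\Psi_{d_j}(z_i)\ :\ 1\le i\le\ell,\ 1\le j\le r\big)\ \geq\ \frac{2(\ell r-1)}{\ell+r+2}.
$$

\noindent
(2) The values of $\Psi_{d_1},\dots,\Psi_{d_r}$ on any infinite set of $\Gamma_0(N)$-inequivalent CM points generate a field of transcendence degree at least $2r$.
\end{theorem}

\begin{remark}
Infinitely many admissible $d$ have $L'(E_d,1)\neq0$ by \cite{BFH}. Therefore, for every $E$ the singular moduli of the products $\Psi_d$ generate a field of infinite transcendence degree.
\end{remark}

\begin{remark}
Our results stop short of a complete classification. The bound in Theorem~\ref{thm3} (1) is empty for $\ell=r=1$. That case is an analogue of the four exponentials problem, and it contains the transcendence of the exponential of the canonical height of a Heegner point (see \cite{Bertrand} for related questions). We do not settle it, we do not determine the finite exceptional sets above, and we prove nothing about the number $S(\Lambda_E)$ itself (see \cite{Fonseca}). Such questions fall under Grothendieck's period conjecture. Recent preprints such as \cite{Joint} build on a general period theorem, which we have not verified and do not use.
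\end{remark}

The proofs begin by writing a power of $\Psi_d$ as a modular function times a quotient of Weierstrass $\sigma$-functions. Since a twisted Heegner point is real or purely imaginary, this quotient is periodic. It is the periodicity which brings the number of points needed for transcendence down to two, so that complex conjugation can supply the second one.

The transcendence methods we use are classical in origin. The gain from a common period goes back to Ramachandra \cite{Ram}, and the case $(\ell,r)=(2,1)$ of Theorem~\ref{thm:theta} below also follows from Waldschmidt's theorems on algebraic groups \cite{Wa79,Wa88}. Large transcendence degrees on algebraic groups were studied in \cite{Wa86} under Diophantine hypotheses, which are not needed here. The use of complex conjugation follows Diaz \cite{Diaz04}. The finiteness statements rest on the linear subgroup theorem \cite{Wa88}, on the Mordell--Lang theorem, and on work of Buium and Poonen \cite{BP}. To our knowledge, Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} are new. The closest earlier results \cite{AGOR,Bruinier,BO} concern Fourier coefficients.

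In Section~\ref{sec:weier} we collect what we need about the $\sigma$-function, and in Section~\ref{sec:borcherds} we relate it to twisted Borcherds products. In Section~\ref{sec:indep} we prove Theorems~\ref{thm2} and \ref{thm3}. Section~\ref{sec:general} contains a general form of Theorem~\ref{thm1}, which also applies to arbitrary twisted Borcherds products. We conclude with examples in Section~\ref{sec:examples}.

\section{Weierstrass theory and periodic theta quotients}\label{sec:weier}

In this section $\Lambda$ is a lattice with algebraic invariants $g_2$ and $g_3$, and $E\cong\C/\Lambda$ is the associated curve. We write $P_u$ for the point of $E$ given by $u\in\C$, and we call $u$ a \emph{logarithm} if $P_u\in E(\Qb)$. For nonzero complex numbers, $a\sim b$ means that $a/b$ is algebraic.

\subsection{The theta quotient}
Let $\eta:\Lambda\to\C$ be the quasi-period map. Fix a primitive period $\omega\in\Lambda$, and let
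$$
\theta(\z):=\sigma(\Lambda;\z)\exp\Big(-\frac{\eta(\omega)}{2\omega}\z^2\Big).
$$
By Legendre's relation, $\kappa(\lambda):=\eta(\lambda)-\eta(\omega)\lambda/\omega$ lies in $(2\pi i/\omega)\Z$ for $\lambda\in\Lambda$. The transformation law of $\sigma$ becomes
$$
\theta(\z+\lambda)=\pm\,\theta(\z)e^{\kappa(\lambda)(\z+\lambda/2)}.
$$
In particular, $\theta(\z+\omega)=-\theta(\z)$. Moreover, under $\z\mapsto\z+\lambda$ the quotient $\theta(\z+v)/\theta(\z)$ is multiplied by
\begin{equation}\label{chi}
\chi_v(\lambda):=e^{\kappa(\lambda)v}.
\end{equation}
This character is unitary when $v\in\R\omega$. The entire functions $\theta$ and $\theta^2\wp$ are $\exp(O(1+|\z|^2))$, and so periodicity gives
\begin{equation}\label{growth}
|\theta(\z)|+|\theta(\z)^2\wp(\z)|\le\exp\big(O(1+|\Im(\z/\omega)|^2)\big).
\end{equation}

Let $\theta^\flat(u)$ be $\theta(u)$ if $u\notin\Lambda$, and $\theta'(u)$ if $u\in\Lambda$. It is never zero, and $\theta^\flat(0)=1$. We define
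$$
\Theta(u,v):=\frac{\theta^\flat(u+v)}{\theta^\flat(u)\theta^\flat(v)}
\qquad\text{and}\qquad
B_{u,v}(\z):=\frac{\theta(\z+u+v)\theta(\z)}{\theta(\z+u)\theta(\z+v)}.
$$

\begin{lemma}\label{lem:cube}
Suppose that $E$, $P_u$ and $P_v$ are defined over a number field $K$. Then $B_{u,v}$ is a constant multiple of a function in $K(E)$. At every logarithm $w$, its leading Laurent coefficient is $\sim\Theta(u,v)$, and we have
\begin{equation}\label{bimult}
\Theta(u+w,v)\sim\Theta(u,v)\Theta(w,v).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{chi}), $B_{u,v}$ is elliptic. Its divisor $(-P_u-P_v)+(O)-(-P_u)-(-P_v)$ is defined over $K$, which gives the first claim. A function in $\Qb(E)$ has algebraic Laurent coefficients at every logarithm. Hence the leading coefficients of $B_{u,v}$ at $0$ and at $w$ have an algebraic ratio. These coefficients are $\Theta(u,v)$ and $\Theta(u+w,v)/\Theta(w,v)$.
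\end{proof}

\subsection{Values of $\theta$ on a finitely generated group}
The next lemma is a form of the integrality of elliptic nets (compare \cite{Stange}). The \emph{house} of an algebraic number is the largest absolute value of its conjugates.

\begin{lemma}\label{lem:net}
Let $w_0,\dots,w_s$ be logarithms of points of $E(K)$, where $K$ is a number field over which $E$ is defined. Suppose that $w(k):=w_0+k_1w_1+\dots+k_sw_s\notin\Lambda$ for all $k\in\Z^s$. Then there are a complex polynomial $Q$ of degree at most $2$ and a function $W:\Z^s\to K^\times$ with
$$
\theta(w(k))=e^{Q(k)}W(k),
$$
which have the following properties.

\smallskip\noindent
(1) For $i\neq j$, the exponential of the coefficient of $k_ik_j$ in $Q$ is $B_{w_i,w_j}(w_0)$.

\smallskip\noindent
(2) There is an integer $b\ge1$ such that, for all integers $H\geq1$ and all $k$ with $\max|k_i|\le H$, the number $b^{H^2}W(k)$ is an algebraic integer of house $e^{O(H^2)}$. For these $k$ we also have $|\theta(w(k))|^{-1}\le e^{O(H^2)}$.
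\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $k\in\Z^s_{\ge0}$ with $\sum k_i\le2$. By Newton's formula, a map from $\Z^s$ to an abelian group whose third differences vanish is determined by its values on $\mathcal K$. Let $Q$ interpolate a choice of $\log\theta(w(k))$ on $\mathcal K$, and define $W$ by the displayed equation. Then $W=1$ on $\mathcal K$, and (1) follows by taking a second difference at $k=0$.

By Lemma~\ref{lem:cube}, $B_{w_i,w_j}$ is a multiple of some $f_{ij}\in K(E)$. The third multiplicative difference of $W$ in the directions $i,j,l$ is therefore
\begin{equation}\label{third}
f_{ij}(P_{w(k)+w_l})/f_{ij}(P_{w(k)})\in K^\times.
\end{equation}
It follows that $W$ is trivial modulo $K^\times$.

For a place $\nu$ of $K$, let $\lambda_\nu$ be the N\'eron function of the divisor $(O)$ (see \cite[Ch.~11]{Lang}). It is bounded below, and for almost all $\nu$ it equals $\frac12\log\max(1,|x|_\nu)$, where $x$ is the Weierstrass coordinate. If $f\in K(E)$ has divisor $\sum n_A(A)$ with $A\in E(K)$, then $\log|f(P)|_\nu+\sum n_A\lambda_\nu(P-A)$ does not depend on $P$. Together with (\ref{third}), this shows that
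$$
Q_\nu(k):=\log|W(k)|_\nu+\lambda_\nu(P_{w(k)})
$$
has vanishing third differences. It is thus a polynomial of degree at most 2, and so $\log|W(k)|_\nu\le O(H^2)$ for each $\nu$. For almost all $\nu$ we have $\lambda_\nu\ge0$ and $Q_\nu|_{\mathcal K}=0$, and then $|W(k)|_\nu\le1$ for all $k$. This proves the first claim in (2). The second follows from the product formula.
\end{proof}

\section{Vector valued harmonic Maass forms and Borcherds products}\label{sec:borcherds}

\subsection{The results of Bruinier and Ono}
Let $\rho$ be the Weil representation attached to $\Z/2N\Z$ with the quadratic form $-h^2/4N$. Let $d\neq1$ be a fundamental discriminant with $d\equiv\varrho^2\pmod{4N}$. Put $\tilde\rho=\rho$ if $d>0$, and $\tilde\rho=\bar\rho$ if $d<0$.

Suppose that $f$ is a harmonic Maass form of weight $1/2$ for $\tilde\rho$, whose holomorphic part has real coefficients $c^+(n,h)$ that are integers for $n\le0$. We let $\Psi_d(z,f)$ be the product (\ref{product}) formed with these coefficients.

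If $E$ has conductor $N$ and $\epsilon(E)d<0$, then $F_E$ corresponds to a weight $3/2$ newform $g_E$ for the dual of $\tilde\rho$, with rational coefficients. We let $f_E$ be any form $f$ as above for which $\xi_{1/2}(f)$ is a nonzero multiple of $g_E$. Such forms exist by \cite[Section~7]{BO}. The Petersson product of $g_E$ with $\xi_{1/2}(f_E)$ is computed by the principal part of $f_E$ (see \cite{BF}), and so it is rational. Thus $f_E$ has the normalization used in \cite{BO}, up to a rational factor. We have $\Psi_d=\Psi_d(\cdot,f_E)$.

\begin{theorem}[{\cite[Lemma 5.1, Theorem 6.1, Theorems 7.5--7.8]{BO}}]\label{thm:BO}
Assume the notation above.

\smallskip\noindent
(1) The product $\Psi_d(z,f)$ converges for large $\Im(z)$, and it continues to a meromorphic modular form of weight $0$ on $\Gamma_0(N)$ with a unitary character.

\smallskip\noindent
(2) Its divisor on $X_0(N)$ is the twisted Heegner divisor $Z_d(f)$. This divisor has rational coefficients and degree $0$, and it is supported on CM points. The absolute Galois group of $\Q$ acts on it through the quadratic character of $\Q(\sqrt d)$.

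\smallskip\noindent
(3) If $d$ is admissible, then the class of $Z_d(f_E)$ in $J_0(N)(\Qb)\otimes\Q$ lies in the $F_E$-isotypic component. It vanishes if and only if $L'(E_d,1)=0$.
\end{theorem}

\subsection{A formula for $\Psi_d$}
A weight 0 form with unitary character and trivial divisor is constant, by the maximum principle on $X_0(N)$. Suppose that $mZ_d(f)$ is the divisor of some $R\in\Qb(X_0(N))$, where $m\geq 1$. Then $\Psi_d(z,f)^m/R$ is constant, and the constant is algebraic because the product tends to $1$ at $\infty$. Hence
\begin{equation}\label{easy}
Z_d(f)\text{ torsion}\ \Longrightarrow\ \Psi_d(z,f)\in\Qb\ \text{ at every algebraic point }z.
\end{equation}

To treat the other case, we apply Section~\ref{sec:weier} to $\Lambda=\Lambda_E$, which is stable under complex conjugation. We choose $\omega$ real if $\epsilon(E)=-1$, and purely imaginary if $\epsilon(E)=1$. Thus $\overline\omega=\sgn(d)\omega$ for every admissible $d$.

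\begin{proposition}\label{prop:sigma}
Let $d$ be admissible with $L'(E_d,1)\ne0$. Then there are an integer $m_d\geq1$, a nonzero function $R_d\in\Qb(X_0(N))$, and a logarithm $v_d\in\R\omega$ such that
\begin{equation}\label{sigmaformula}
\Psi_d(z)^{m_d}=R_d(z)\,\frac{\theta(\calE_E(z)+v_d)}{\theta(\calE_E(z))\,\theta(v_d)}.
\end{equation}
As $d$ varies, the points $P_{v_d}$ are linearly independent over $\Z$. At every algebraic point $z$ we have
\begin{equation}\label{value}
\Psi_d(z)^{m_d}\sim\Theta(\calE_E(z),v_d)
\qquad\text{and}\qquad
\Psi_d(-\bar z)\sim\overline{\Psi_d(z)}^{\,\sgn(d)}.
\end{equation}
\end{proposition}

\begin{proof}
The $F_E$-isotypic component is $\phi_E^*E(\Qb)\otimes\Q$. By Theorem~\ref{thm:BO}, some multiple $mZ_d(f_E)$ is therefore linearly equivalent to $\phi_E^*((-P)-(O))$, where $P\in E(\Qb)$ has infinite order. The map $\phi_E^*$ is defined over $\Q$ and has finite kernel. After replacing $m$ and $P$ by multiples, we may thus assume that the Galois group acts on $P$ through the character of $\Q(\sqrt d)$. Points of infinite order which belong to distinct characters are independent.

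In particular, $\overline P=\sgn(d)P$. If $w$ is a logarithm of $P$, then $v_d:=w+\sgn(d)\overline w$ is a logarithm of $2P$ which lies in $\R\omega$. Put $m_d:=2m$, and choose $R_d\in\Qb(X_0(N))$ with divisor $m_dZ_d(f_E)-\phi_E^*((-2P)-(O))$. The two sides of (\ref{sigmaformula}) then have the same divisor. By (\ref{chi}) both have unitary characters, and so their ratio is constant. Since $\theta(\calE_E(z))=q+O(q^2)$, the expansions at $\infty$ show that this constant is algebraic. We absorb it into $R_d$.

Now let $z$ be an algebraic point. The differential $d\calE_E$ is defined over $\Q$, and so $R_d$ and $\calE_E-\calE_E(z)$ have algebraic Puiseux coefficients in $j-j(z)$. Comparing leading coefficients in (\ref{sigmaformula}) gives the first relation in (\ref{value}). Finally, $\eta(\omega)/\omega$ is real, and so $\theta$ has real Taylor coefficients. For $u=\calE_E(z)$, equation (\ref{bimult}) and the symmetry of $\Theta$ give
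$$
\overline{\Theta(u,v_d)}=\Theta(\bar u,\sgn(d)v_d)\sim\Theta(\bar u,v_d)^{\sgn(d)}.
$$
As $\bar u=\calE_E(-\bar z)$, the second relation follows from the first.
\end{proof}

\section{Algebraic independence and the proofs of Theorems~\ref{thm2} and \ref{thm3}}\label{sec:indep}

We return to the notation of Section~\ref{sec:weier}. The main result of this section is the following.

\begin{theorem}\label{thm:theta}
Let $u_1,\dots,u_\ell$ and $v_1,\dots,v_r$ be logarithms. Suppose that the points $P_{u_i}$ are linearly independent over $\Z$, and that the same holds for the points $P_{v_j}$. Then
$$
\trdeg\,\Q\big(\Theta(u_i,v_j)\ :\ 1\le i\le\ell,\ 1\le j\le r\big)\ \ge\ \frac{2(\ell r-1)}{\ell+r+2}.
$$
\end{theorem}

For the proof we construct a polynomial matrix which has full rank throughout $(\C^\times)^{\ell r}$, but which is very close to a matrix of half that rank at a point given by the theta quotients. We first show what such a matrix implies, and then we prove the zero estimate which gives the full rank.

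\subsection{A criterion for matrices}
Below $D$ is a large integer, implied constants do not depend on $D$, and $\|\cdot\|$ is the maximum norm. We use the following special case of Philippon's criterion.

\begin{theorem}[{\cite[Th\'eor\`eme 2.11]{Ph}}]\label{thm:Ph}
Let $y\in\C^n$ and $a>1$. Suppose that for every large $D$ there is a finite family of polynomials in $\Z[Y_1,\dots,Y_n]$, of degree $O(D)$ and with coefficients of size $e^{O(D)}$, whose values at $y$ have modulus at most $\exp(-D^a)$, and which have no common zero $y'$ with $\|y'-y\|\le\exp(-2D^a)$. Then $\trdeg\Q(y)\ge a-1$.
\end{theorem}

\begin{proposition}\label{prop:matrix}
Let $K\subset\C$ be a number field, let $y\in(\C^\times)^n$, and let $\tau>0$. Suppose that for every large $D$ there is a matrix $M$ over $\calO_K[Y_1,\dots,Y_n]$, with $L=L(D)\ge1$ columns, which satisfies the following conditions.
\begin{enumerate}
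\item[(i)] We have $L\le e^{O(D)}$. The entries of $M$ have degree $O(D)$, and their coefficients have house $e^{O(D)}$.
\item[(ii)] The matrix $M(y')$ has rank $L$ for all $y'\in(\C^\times)^n$.
\item[(iii)] There is a complex matrix $M'$ of rank at most $L/2$ with $\|M(y)-M'\|\le\varepsilon:=\exp(-cD^{1+\tau})$, where $c>0$ is fixed.
\end{enumerate}
Then $\trdeg\Q(y)\geq\tau$.
\end{proposition}

\begin{proof}
Fix $1<a<1+\tau$. Among the minors of $M'$ of size $\operatorname{rank}M'$, choose one of largest absolute value, and let $I$ be its set of rows. By Cramer's rule, each row of $M'$ is a combination of the rows in $I$ with coefficients of modulus at most 1. Writing $M_I$ for the corresponding rows of $M$, we obtain
\begin{equation}\label{extrapolate}
\|M(y)x\|\le L\,\|M_I(y)x\|+L(L+1)\varepsilon\|x\|\qquad(x\in\C^L).
\end{equation}

Let $c_0$ be an integer such that $c_0D$ bounds the degrees in (i), and choose an integer $c_1$ with $(1+c_0/c_1)^n\le3/2$. We seek $p\in\calO_K[Y]^L$, of degree less than $c_1D$ in each variable, such that $M_Ip=0$ identically. There are $L(c_1D)^n$ unknowns and at most $\frac L2((c_0+c_1)D)^n$ equations, which is at most three quarters as many. Siegel's lemma gives a nonzero solution whose coefficients have house $e^{O(D)}$.

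The vector $p$ may vanish near $y$, and so we differentiate it as in \cite{Diaz89}. For each $y'$ with $\|y'-y\|\le\exp(-2D^a)$, choose a multi-index $\mu$ of least length for which $p_\mu:=\partial^\mu p/\mu!$ is nonzero at $y'$. Leibniz's rule applied to $M_Ip=0$ gives $M_I(y')p_\mu(y')=0$. Hence
$$
\|M_I(y)p_\mu(y)\|\le\exp(-2D^a+O(D)).
$$
By (\ref{extrapolate}), every entry of $Mp_\mu$ has modulus at most $\exp(-\frac32D^a)$ at $y$. By (ii), some entry is nonzero at $y'$. As $y'$ varies, only finitely many $\mu$ occur. The entries of the vectors $Mp_\mu$ thus form a family as in Theorem~\ref{thm:Ph}, except that their coefficients lie in $\calO_K$.

To remedy this, write $K=\Q(\alpha)$ with $\alpha$ integral. Multiply the polynomials by a fixed integer so that their coefficients lie in $\Z[\alpha]$, replace $\alpha$ by a new variable, and add the minimal polynomial of $\alpha$ to the family. Theorem~\ref{thm:Ph} at the point $(y,\alpha)$ gives $\trdeg\Q(y)\ge a-1$. Now let $a$ tend to $1+\tau$.
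\end{proof}

\subsection{A zero estimate}
Let $v_1,\dots,v_r$ be as in Theorem~\ref{thm:theta}, and write $n\cdot v=\sum n_jv_j$. The group
$$
G:=\big(\C\times(\C^\times)^r\big)\big/\big\{(\lambda,\chi_{v_1}(\lambda)^{-1},\dots,\chi_{v_r}(\lambda)^{-1}):\lambda\in\Lambda\big\}
$$
is an algebraic extension of $E$ by the torus $\mathbb T=(\C^\times)^r$. We use coordinates $(\z,t)$ on $G$, and we write its law additively. Replacing each factor $\C^\times$ by $\mathbb P^1$ gives a smooth projective variety $\overline G$ over $E$, on which $G$ acts (see Serre's appendix to \cite{Wa79}). For $\calS\subset G$, let $\calS[k]$ be the set of sums of $k$ elements of $\calS$, with $\calS[0]=\{0\}$. The next proof follows the pattern of Masser and W\"ustholz \cite{MW}.

\begin{lemma}\label{lem:zero}
Let $A_0$ and $A_1$ be positive integers, and let
$$
\Phi(\z,t)=\sum_{0\le n_1,\dots,n_r<A_1}\Phi_n(\z)\,t^n
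$$
be nonzero. Here each $\Phi_n$ is meromorphic, satisfies $\Phi_n(\z+\lambda)=\chi_{n\cdot v}(\lambda)\Phi_n(\z)$, and has poles only on $\Lambda$, of order at most $A_0$. Let $\calS\subset G$ be a finite set containing $0$, such that the difference of any two distinct elements has infinite order in $E$. If $\Phi$ is regular and zero at every point of a translate of $\calS[r+1]$, then
$$
|\calS|\le(r+1)!\,A_0A_1^r.
$$
\end{lemma}

\begin{proof}
We first show that a proper algebraic subgroup $H$ of $G$ has finite image in $E$. Otherwise $G=H+\mathbb T$, and so $G/H$ is a nontrivial quotient of $\mathbb T$. Then $G$ has a character of the form $g(\z)t^n$ with $n\ne0$. The function $g$ is entire and has no zeros, and $\theta(\z+n\cdot v)/(\theta(\z)g(\z))$ is elliptic with at most one simple pole. It is therefore constant. This forces $n\cdot v\in\Lambda$, contrary to the independence of the $P_{v_j}$.

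Next, let $h_0$ be the fiber of $\overline G$ over $O$, and let $h_j$ be the divisor $t_j=\infty$. The function $t_j\theta(\z+v_j)/\theta(\z)$ shows that $h_j$ is numerically equivalent to the disjoint divisor $t_j=0$. Thus $h_0,\dots,h_r$ are nef with numerically trivial squares, and $h_0h_1\cdots h_r=1$. The sum $h_1+\dots+h_r$ is relatively ample over $E$, so some positive combination of $h_0,\dots,h_r$ is ample. By nefness, every positive combination is ample. The function $\Phi$ is a section of
$$
\calL:=A_0h_0+A_1(h_1+\dots+h_r),\qquad\calL^{r+1}=(r+1)!\,A_0A_1^r.
$$
Let $Z$ be the zero divisor of this section. Its translates are numerically equivalent to $\calL$. Define the degree of a closed subset of $\overline G$ to be the sum of the $\calL$-degrees of all its irreducible components. Intersecting with a translate of $Z$ cannot increase this degree. Hence any finite intersection of translates of $Z$ has at most $\calL^{r+1}$ components.

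Finally, put $X_k:=G\cap\bigcap_{s\in\calS[k]}(Z-s)$. The sets $X_0\supset\dots\supset X_{r+1}$ are nonempty and have dimension at most $r$. Hence $\dim X_k=\dim X_{k+1}$ for some $k\le r$. Let $V$ be a component of $X_{k+1}$ of this dimension. For each $s\in\calS$, the translate $V+s$ lies in $X_k$, and so it is a component of $X_k$. The stabilizer of $V$ is a proper algebraic subgroup, and thus it has finite image in $E$. By the hypothesis on $\calS$, these translates are distinct. Therefore $|\calS|\le\calL^{r+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:theta}}
Since $\Theta$ is symmetric, we may assume that $\ell\geq r$. We may also assume that $\tau:=2(\ell r-1)/(\ell+r+2)$ is positive.

Choose a logarithm $w_0$ such that $P_{w_0}$ is not in the group generated by the $P_{u_i}$ and the $P_{v_j}$. Let $K$ be a number field over which $E$ and all these points are defined. Put
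$$
y_{ij}:=B_{u_i,v_j}(w_0)\sim\Theta(u_i,v_j),\qquad \z_m:=w_0+m\cdot u\quad(m\in\Z^\ell),
$$
and abbreviate $Y^{m,n}:=\prod_{i,j}Y_{ij}^{m_in_j}$. By Lemma~\ref{lem:net}, there are polynomials $Q_1$ and $Q_2$ of degree at most 2 such that
\begin{equation}\label{factor}
\theta(\z_m+n\cdot v)=e^{Q_1(m)+Q_2(n)}\,y^{m,n}\,W(m,n)\qquad(m\in\Z^\ell,\ n\in\Z^r).
\end{equation}

Let $\delta:=(r+1)/(\ell+r+2)\le1/2$. For large $D$ we set
$$
R:=\lceil D^{\delta}\rceil,\qquad T:=2\lceil D^{1-2\delta}\rceil,\qquad L:=T(TR)^r.
$$
We have $r+1-(r+2)\delta=\ell\delta$ and $2(\ell+1)\delta-1=1+\tau$. Therefore
\begin{equation}\label{sizes}
TR^2\asymp D,\qquad L\asymp R^\ell,\qquad L^2/T\asymp D^{1+\tau}.
\end{equation}
Fix an integer $C\ge 1$ with $(CR)^\ell>3(r+1)!\,L$ for all large $D$, and put $H:=(r+1)CR$.

\medskip\noindent\emph{The matrix.}
The rows are indexed by $m\in\Z^\ell$ with $0\le m_i\le H$. The $L$ columns are indexed by pairs $(n,a)\in\Z^r\times\Z$ with $0\le n_j<TR$ and $0\le a<T$. For each $n$ we fix a decomposition $n=n^{(1)}+\dots+n^{(T)}$ into integer vectors with entries in $[0,R]$.

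The number $\wp(\z_m)\in K$ has logarithmic height $O(R^2)$. Hence its house is $e^{O(R^2)}$, and there is a positive integer $b_m\le e^{O(R^2)}$ with $b_m\wp(\z_m)\in\calO_K$. With $b$ as in Lemma~\ref{lem:net}, we define
$$
M_{m,(n,a)}(Y):=b_m^T\,\wp(\z_m)^a\prod_{k=1}^T\Big(b^{H^2}W(m,n^{(k)})\Big)\cdot Y^{m,n}.
$$
Condition (i) of Proposition~\ref{prop:matrix} follows from Lemma~\ref{lem:net} and (\ref{sizes}). By (\ref{factor}), we have
\begin{equation}\label{entries}
M_{m,(n,a)}(y)=\alpha_m\beta_n\,\varphi_{n,a}(\z_m),\qquad
\varphi_{n,a}(\z):=\theta(\z)^{2T}\wp(\z)^a\prod_{k=1}^T\theta(\z+n^{(k)}\cdot v),
\end{equation}
where
$$
\alpha_m=\big(b_mb^{H^2}e^{-Q_1(m)}\theta(\z_m)^{-2}\big)^T
\qquad\text{and}\qquad
\beta_n=\prod_{k=1}^Te^{-Q_2(n^{(k)})}.
$$
These factors are nonzero, and they have modulus at most $e^{O(D)}$.

\medskip\noindent\emph{Condition (ii).}
Suppose that $M(y')x=0$ with $y'\in(\C^\times)^{\ell r}$ and $x\neq0$. Let
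$$
\Phi(\z,t):=\theta(\z)^{-3T}\sum_{n,a}x_{n,a}\beta_n\,\varphi_{n,a}(\z)\,t^n.
$$
This function is nonzero, because the powers of $\wp$ are linearly independent. It has the shape required in Lemma~\ref{lem:zero}, with $A_0=3T$ and $A_1=TR$. Consider the points
$$
g_0:=(w_0,1,\dots,1),\qquad g_i:=(u_i,\,y'_{i1}/y_{i1},\dots,y'_{ir}/y_{ir})\quad(1\le i\le\ell)
$$
of $G$. By (\ref{entries}), the $m$-th entry of $M(y')x$ equals $\alpha_m\theta(\z_m)^{3T}\Phi(g_0+\sum m_ig_i)$. Thus $\Phi$ vanishes on $g_0+\calS[r+1]$, where $\calS:=\{\sum m_ig_i:0\le m_i<CR\}$. The points $P_{u_i}$ are independent, and so Lemma~\ref{lem:zero} gives $(CR)^\ell\le3(r+1)!\,L$. This contradicts the choice of $C$.

\medskip\noindent\emph{Condition (iii).}
Each $\varphi=\varphi_{n,a}$ is entire, and it has period $\omega$ because $T$ is even. Write $\varphi(\z)=\sum_{k\in\Z}\widehat\varphi(k)e(k\z/\omega)$. By (\ref{growth}), there is a constant $c>0$ with $|\varphi(\z)|\le\exp(cT(R^2+s^2))$ when $|\Im(\z/\omega)|=s$. We compute $\widehat\varphi(k)$ on the line $\Im(\z/\omega)=-\pi k/(cT)$, and we obtain
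$$
|\widehat\varphi(k)|\le\exp\Big(cTR^2-\frac{\pi^2k^2}{cT}\Big).
$$
Since $\z_m=O(R)$, we also have
$$
|e(k\z_m/\omega)|\le\exp(O(|k|R))\le\exp\Big(\frac{\pi^2k^2}{2cT}+O(TR^2)\Big).
$$
Let $M'$ be obtained from (\ref{entries}) by keeping only the Fourier terms with $|k|\le L/5$. Each $k$ contributes a matrix of rank at most one, and so $\operatorname{rank}M'\le2L/5+1\le L/2$. The two estimates give
$$
\|M(y)-M'\|\le e^{O(D)}\sum_{|k|>L/5}\exp\Big(-\frac{\pi^2k^2}{2cT}\Big)\le\exp\Big(O(D)-\frac{\pi^2L^2}{50\,cT}\Big).
$$
By (\ref{sizes}), this is condition (iii). Proposition~\ref{prop:matrix} now gives $\trdeg\Q(y)\geq\tau$. \qed

\subsection{Proofs of Theorems~\ref{thm2} and \ref{thm3}}
An abelian group $\Delta$ has \emph{finite rank} if $\dim_\Q(\Delta\otimes\Q)<\infty$.

\begin{theorem}[{Buium and Poonen \cite[Theorem 1.1]{BP}}]\label{thm:BP}
Let $\phi:X_1(n)\to A$ be a nonconstant morphism to an elliptic curve, all defined over $\Qb$. A subgroup of $A(\Qb)$ of finite rank contains the images of only finitely many CM points.
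\end{theorem}

Every congruence modular curve is the image of some $X_1(n)$ under a finite map which respects CM points. The theorem therefore holds for all such curves.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Part (1) follows from Proposition~\ref{prop:sigma} and Theorem~\ref{thm:theta}, applied with $u_i=\calE_E(z_i)$ and $v_j=v_{d_j}$. By Theorem~\ref{thm:BP}, an infinite set of inequivalent CM points contains $\ell$ points with independent images, for every $\ell$. The bound in (1) exceeds $2r-1$ as soon as $\ell>2r^2+3r$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $L'(E_d,1)=0$, then $\Psi_d(z)$ is algebraic by Theorem~\ref{thm:BO} (3) and (\ref{easy}). Hence (\ref{criterion}) can fail only when $L'(E_d,1)\neq0$ and $\Psi_d(z)\in\Qb$. For $(\ell,r)=(2,1)$ and for $(\ell,r)=(1,2)$, the bound in Theorem~\ref{thm3} (1) is $2/5$. In each case one of the two values is therefore transcendental.

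For (1), take the points $z$ and $-\bar z$, whose images on $E$ are complex conjugate. By (\ref{value}), $\Psi_d(z)$ and $\Psi_d(-\bar z)$ are both algebraic or both transcendental. The case $(2,1)$ excludes the first possibility.

Part (2) is the case $(1,2)$.

For (3), the case $(2,1)$ shows that the images of the points $z$ at which (\ref{criterion}) fails generate a group of rank at most one. Theorem~\ref{thm:BP} completes the proof.
\end{proof}

\section{General version of Theorem~\ref{thm1} and its proof}\label{sec:general}

Let $X$ be a smooth projective curve over $\Qb$. Let $\psi$ be a meromorphic differential on $X(\C)$ whose poles lie in $X(\Qb)$. We do not assume that $\psi$ is defined over $\Qb$. Let $I$ be a multivalued primitive of $\psi$, and let $\calV\subset\C$ be a finite dimensional $\Qb$-vector space. We consider two cases.
\begin{enumerate}
\item[(a)] All residues of $\psi$ vanish. We put $\Omega:=\{0\}$ and $\mathcal W:=\calV$.
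\item[(b)] All residues of $\psi$ are rational. We put $\Omega:=2\pi i\Q$ and $\mathcal W:=\calV+\exp^{-1}(\Qb^\times)$.
\end{enumerate}
In either case, integration of $\psi$ gives a $\Q$-linear map $H_1(X,\Q)\to\C/\Omega$. We denote its rank by $p(\psi)$. Let $\Sigma$ be the set of points of $X(\Qb)$, other than poles, at which some branch of $I$ takes a value in $\mathcal W$.

\begin{theorem}\label{GeneralCase}
Assume the notation above, and suppose that $p(\psi)>0$.
\begin{enumerate}
\item[(i)] If $X$ is a congruence modular curve, then $\Sigma$ contains only finitely many CM points.
\item[(ii)] If $p(\psi)\geq3$, then $\Sigma$ is finite.
\end{enumerate}
\end{theorem}

We use the following case of the linear subgroup theorem.

\begin{theorem}[{Waldschmidt \cite[Theorem 1.1]{Wa88}}]\label{thm:LST}
Let $G$ be a connected commutative algebraic group of dimension $n\geq1$ over $\Qb$. Let $V$ be a complex hyperplane in $\Lie G(\C)$ which does not contain the Lie algebra of any algebraic subgroup over $\Qb$ of positive dimension. Then $V\cap\exp_G^{-1}(G(\Qb))$ has rank at most $2n(n-1)$.
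\end{theorem}

\begin{proof}[Proof of Theorem~\ref{GeneralCase}]
We may assume that $\Sigma$ contains a point $x_0$. Let $\mathfrak m$ be the polar divisor of $\psi$. Let $J$ be the Jacobian of $X$, let $J_{\mathfrak m}$ be the generalized Jacobian, and let $\iota:X\setminus|\mathfrak m|\to J_{\mathfrak m}$ be the Abel--Jacobi map based at $x_0$. These are defined over $\Qb$. By \cite[Ch.~V]{Serre}, $\psi$ is the pullback under $\iota$ of a complex invariant differential, which we view as a linear form $\psi_*$ on $\Lie J_{\mathfrak m}(\C)$. The kernel of the exponential map of $J_{\mathfrak m}$ is the image of $H_1(X\setminus|\mathfrak m|,\Z)$.

Choose a basis $e_1,\dots,e_s$ of $\calV$. In case (b), let
$$
G:=J_{\mathfrak m}\times\mathbb G_a^s\times\mathbb G_m,\qquad
V:=\Big\{(\xi,\beta,w)\in\Lie G(\C)\ :\ \psi_*(\xi)=\sum\beta_ie_i+w\Big\}.
$$
In case (a) we omit $\mathbb G_m$ and $w$. If $x\in\Sigma$, then the integral of $\psi$ along some path from $x_0$ to $x$ lies in $\mathcal W$. This gives a vector in $V$ whose exponential is an algebraic point of $G$ with first coordinate $\iota(x)$.

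Let $H$ be the largest connected algebraic subgroup of $G$ over $\Qb$ with $\Lie H\subset V$. Let $B$ be its image in $J$, and put $A:=J/B$. By the maximality of $H$, Theorem~\ref{thm:LST} applies to $G/H$ and the hyperplane $V/\Lie H$. Since $G/H$ maps onto $A$, we conclude that the map $\phi:X\to A$ sends $\Sigma$ into a subgroup of finite rank.

The kernel of $\exp_H$ lies in $V$, and its vectors have $\beta=0$ and $w\in2\pi i\Z$. The corresponding periods of $\psi$ therefore lie in $\Omega$. The map $H_1(H,\Q)\to H_1(B,\Q)$ is onto, because $H\to B$ is onto and its kernel has finitely many components. Thus the period map $H_1(X,\Q)\to\C/\Omega$ vanishes on $H_1(B,\Q)$, and so
$$
0<p(\psi)\le2\dim A.
$$
In particular $A\neq0$. As $\phi(X)$ generates $A$, the map $\phi$ is finite.

If $\dim A\geq2$, then the curve $\phi(X)$ is not a translate of an elliptic curve. By the Mordell--Lang theorem (see \cite{McQ}), it meets a subgroup of finite rank in a finite set, and so $\Sigma$ is finite. This proves (ii), and it proves (i) unless $\dim A=1$. In that case (i) follows from Theorem~\ref{thm:BP}.
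\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The differential $\psi=df^+$ is $\Gamma$-invariant and has no residues. Its poles are cusps or, for $\whZ_E^+$, points of $\phi_E^{-1}(O)$. They are therefore algebraic. Since $f^++f^-$ is invariant (see \cite{AGOR} for $\whZ_E^+$), the periods of $\psi$ are, up to a nonzero constant, the complex conjugates of the periods of the shadow. The latter span $\C$ over $\R$, and so $p(\psi)\geq2$. If $p(\psi)=2$, then they form a lattice, and the shadow is pulled back from the quotient of $\C$ by this lattice. Both claims now follow from Theorem~\ref{GeneralCase} in case (a).
\end{proof}

Case (b) extends Theorem~\ref{thm2} (3) to all twisted Borcherds products.

\begin{theorem}\label{thm:allproducts}
Let $f$ and $d\neq1$ be as in Section~\ref{sec:borcherds}, for any level $N$. The following are equivalent.
\begin{enumerate}
\item[(i)] The divisor $Z_d(f)$ is torsion in $J_0(N)$.
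\item[(ii)] Every singular modulus of $\Psi_d(z,f)$ is algebraic.
\item[(iii)] The product $\Psi_d(z,f)$ is algebraic at infinitely many inequivalent CM points.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{easy}), (i) implies (ii), which implies (iii). Assume (iii), and let $\psi$ be the logarithmic differential of $\Psi_d(z,f)$. By Theorem~\ref{thm:BO}, it has rational residues and algebraic poles. Theorem~\ref{GeneralCase} with $\calV=\{0\}$ shows that $p(\psi)=0$. Hence the character of $\Psi_d(z,f)$ takes values in the roots of unity. As $\Gamma_0(N)$ is finitely generated, a power of $\Psi_d(z,f)$ is a function on $X_0(N)$. This gives (i).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
We illustrate Theorem~\ref{thm2} with the conductor 37 curve
$$
E:\ y^2+y=x^3-x,
$$
for which $\epsilon(E)=-1$ and
$$
F_E(z)=q-2q^2-3q^3+2q^4-2q^5+6q^6-q^7+6q^9+4q^{10}-\cdots.
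$$
The lattice $\Lambda_E$ is generated by $2.9934\ldots$ and $2.4513\ldots i$. Consider the Heegner point
$$
z_0=\frac{-8+\sqrt{-10}}{37},
$$
which is the root in $\h$ of the form $[37,16,2]$ of discriminant $-40$. Summing the series gives $\calE_E(z_0)\approx0.57-0.57i$. Hence neither of the points $\phi_E(z_0)\pm\overline{\phi_E(z_0)}$ is zero. Both are defined over the Hilbert class field $\Q(\sqrt5,\sqrt{-2})$. The curve $E$ has no rational isogeny of prime degree, and so it has no torsion over a biquadratic field. Therefore $z_0$ satisfies the hypothesis of Theorem~\ref{thm2} (1), and for every admissible $d$ we have
$$
L'(E_d,1)=0\ \iff\ \Psi_d\Big(\frac{-8+\sqrt{-10}}{37}\Big)\in\Qb.
$$
The central derivatives in the following table are taken from \cite{AGOR}.

\begin{center}
\begin{tabular}{|r|l|l|}
\hline
$d$ & $L'(E_d,1)$ & $\Psi_d(z_0)$\\
\hline
$12$ & $4.2986\ldots$ & transcendental\\
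$21$ & $9.0023\ldots$ & transcendental\\
$28$ & $4.3272\ldots$ & transcendental\\
$33$ & $3.6219\ldots$ & transcendental\\
$1489$ & $0$ & algebraic\\
$4393$ & $0$ & algebraic\\
\hline
\end{tabular}
\end{center}

\noindent
Theorem~\ref{thm3} applies to the points $z_0$ and $-\bar z_0$ and the first four rows, with the bound $7/4$. Hence at least two of these four numbers and their complex conjugates are algebraically independent.
\end{example}

\begin{example}
The Jacobian of $X_0(23)$ is a geometrically simple abelian surface, and so $X_0(23)$ has no nonconstant map to an elliptic curve. Theorem~\ref{thm1} (2) therefore applies to every weight 0 mock modular form $f^+$ on $\Gamma_0(23)$. The points $z\in\h$ at which $j(z)$ and $f^+(z)$ are both algebraic, of whatever degree, lie in finitely many $\Gamma_0(23)$-orbits.
\end{example}

\end{document}
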